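\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\MCR}{\textsc{Maxmin Cut Reconfiguration}}
\newcommand{\MC}{\textsc{Max Cut}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\GW}{\alpha_{\mathrm{GW}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}

\title{Approximating Cut Reconfiguration\\ Close to the Goemans--Williamson Bound}
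\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \MCR{} problem, the input is a weighted graph and two of its cuts.
One must turn the first cut into the second by moving one vertex at a time, keeping the lightest cut along the way as heavy as possible.
The problem is $\PSPACE$-hard to approximate within some constant, and the best known approximation factor was $\frac14-\eps$.
We place its approximation threshold between $0.83$ and the threshold $\GW\approx0.8786$ of \MC.
On the algorithmic side, we give a randomized polynomial-time $0.83$-factor approximation.
The factor improves to $0.878$ against sequences that move each vertex a bounded number of times.
On the hardness side, we show that even this special case is as hard to approximate as \MC, which determines its threshold to within $0.0006$.
When the optimum is a $(1-\eps)$-fraction of the total weight, we achieve a $(1-O(\sqrt\eps))$-fraction, which is optimal under the Small Set Expansion Hypothesis.
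The main tool is a shortcut lemma: every reconfiguration sequence, however long, can be replaced by constantly many weakly correlated vector solutions that keep essentially $94.7\%$ of its value.
\end{abstract}

\section{Introduction}

\MCR{} is the reconfiguration analogue of \MC.
It is the case $k=2$ of \textsc{Maxmin $k$-Cut Reconfiguration} \cite{HO25}.
Let $G$ be a graph on a set $V$ of $n$ vertices, with nonnegative edge weights of sum $W$.
A \emph{cut} is a vector $x\in\{\pm1\}^V$, and its \emph{value} $\val(x)$ is the weight of the edges whose endpoints have different signs.
A \emph{reconfiguration sequence} is a sequence of cuts in which each step changes the sign of, or \emph{moves}, at most one vertex.
Its value is the least value of a cut in it.

\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\MCR}\\[2pt]
\textbf{Input:} & a weighted graph $G$ and two cuts $s$ and $t$.\\
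\textbf{Output:} & a reconfiguration sequence from $s$ to $t$.\\
\textbf{Goal:} & maximize the value of the sequence.
\end{tabular}}
\end{center}

\noindent We write $\opt$ for the optimal value.

\begin{example}\label{ex}
Let $G$ be unweighted and bipartite, let $s$ cut every edge, and let $t=-s$.
If $G=K_{m,m}$ with $m$ even, then at some moment exactly half of the left side has changed sign, so $\opt\le W/2$.
If $G$ is a long even cycle, then moving the vertices in cyclic order loses only two edges.
Moving them in random order loses about half of the edges in both graphs.
An algorithm with factor above $\frac12$ must therefore do better than random interpolation, and it must be analyzed against $\opt$ rather than $W$.
\end{example}

Hirahara and Ohsaka \cite{HO25} showed that the optimal approximation factor of \textsc{Maxmin $k$-Cut Reconfiguration} is $1-\Theta(1/k)$.
For $k=2$, their algorithm has factor $\frac14-\eps$, and they prove $\PSPACE$-hardness on multigraphs for some constant factor.
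If $s$ and $t$ both cut all edges of a simple graph, the algorithm of Guruswami, Karthik C.~S., Manurangsi, Ren, and Wu \cite{GKMRW} for binary constraints has factor $\frac12-\eps$.
By contrast, semidefinite programming (SDP) approximates \MC{} within $\GW\approx0.87857$ \cite{GW95}.
Whether anything comparable is possible for its reconfiguration analogue has remained open.
One obstacle is that an optimal sequence may be exponentially long, so it is unclear how a relaxation of polynomial size could describe it.

\subsection{Our Results}

We show that SDP comes close to $\GW$ for reconfiguration as well.

\begin{theorem}[informal; see Theorem~\ref{thm:alg}]\label{i:alg}
\MCR{} has a randomized polynomial-time $0.83$-factor approximation algorithm.
Its output has length $O(n)$.
\end{theorem}

Let $\opt_R$ be the best value of a sequence from $s$ to $t$ that moves each vertex at most $R$ times.
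Against this benchmark we do better.

\begin{theorem}[informal; see Theorem~\ref{thm:alg}]\label{i:short}
For every fixed $R$, a sequence of value at least $0.878\cdot\opt_R$ can be found in randomized polynomial time.
This is a $0.878$-factor approximation of $\opt$ whenever $s$ and $t$ are proper $2$-colorings.
\end{theorem}

A short reduction shows that little room is left in either bound.

\begin{theorem}[informal; see Theorem~\ref{thm:hard}]\label{i:hard}
Approximating \MCR{} on multigraphs within a factor above $\GW$ is as hard as doing so for \MC, even if $\opt=\opt_2$.
On simple graphs, a factor of $0.892$ would already beat $\GW$ for \MC.
\end{theorem}

Beating $\GW$ for \MC{} is $\NP$-hard under the Unique Games Conjecture \cite{KKMO07,MOO10}.
An unconditional proof appears in the recent preprint \cite{OAI26}.

Finally, we determine the order of the loss when almost all edges can be kept cut.

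\begin{theorem}[informal; see Theorem~\ref{thm:sqrt}]\label{i:sqrt}
For fixed $\eps>0$, if $\opt\ge(1-\eps)W$, then a sequence of value at least $(1-4\sqrt\eps)W$ can be found in randomized polynomial time.
Under the Small Set Expansion Hypothesis, a loss of order $\sqrt\eps$ is necessary.
\end{theorem}

Table~\ref{tab} summarizes the factors.
We do not determine the exact threshold of the unrestricted problem: the interval from $0.83$ to $\GW$ remains open.
The exponents in our running times are enormous constants.

\begin{table}[t]
\centering
\caption{Approximation factors for \MCR.}\label{tab}
\smallskip
\begin{tabular}{llll}
\toprule
instances & previous algorithm & our algorithm & our hardness\\
\midrule
all & $\frac14-\eps$ \cite{HO25} & $0.83$ & $\GW+\eps$\\
$\opt=\opt_R$ for a fixed $R\ge2$ & $\frac14-\eps$ \cite{HO25} & $0.878$ & $\GW+\eps$\\
$s,t$ proper $2$-colorings & $\frac12-\eps$ \cite{GKMRW} & $0.878$ & \\
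\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}
Section~\ref{sec:overview} sketches the proofs, Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:pre} sets up Gaussian rounding.
Section~\ref{sec:alg} proves Theorems~\ref{i:alg} and~\ref{i:short}, and Section~\ref{sec:hard} proves Theorem~\ref{i:hard}.
Theorem~\ref{i:sqrt} is proved in Appendix~\ref{app:sqrt}.
Statements marked $(*)$ are proved in Appendix~\ref{app:omit}.

\section{Proof Overview}\label{sec:overview}

\subsection{$0.83$-factor Approximation Algorithm (Section~\ref{sec:alg})}

\subsubsection{First Attempt: A Path of Vector Solutions}
A vector solution consists of a mean $\mu_v\in[-1,1]$ for each vertex and a covariance matrix $\Sigma$.
One might relax a reconfiguration sequence to a path of vector solutions.
This relaxation is useless, because the mixtures of $s$ and $t$ always form a path of value $\min\{\val(s),\val(t)\}$.
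In such a mixture, a single coin decides the signs of all vertices.

We therefore allow only solutions in which two random vertices are almost uncorrelated, as in \cite{BRS11,RT12}.
The rounded value of such a solution is concentrated, and a path of them can be rounded to a path of cuts.
Weak correlation is not a convex constraint.
It can be obtained by conditioning in an SDP hierarchy, but only for constantly many solutions at once.
This suffices for Theorem~\ref{i:short}, since a sequence with boundedly many moves per vertex is well described by constantly many snapshots.

\subsubsection{Shortcutting a Long Sequence}
By Ramsey's theorem, a long sequence contains many cuts whose pairwise distances are almost equal.
The uniform distribution on these cuts is weakly correlated and has a large value.
We connect two of the cuts to this distribution, and skip everything between them.

Mixing a cut $x$ with the distribution would again use one global coin.
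Giving each vertex its own coin removes the global correlation, but loses edges whose endpoints' coins disagree.
Instead, we correlate the noise of two vertices in the way that their signs are correlated across the equidistant cuts.
An edge-by-edge calculation bounds the loss by $5.3\%$.

\subsubsection{Rounding All Steps at Once}
The number of shortcuts is a Ramsey number, far larger than the inverse of the correlation that we achieve.
A union bound over the whole path therefore fails.
We round each solution with fresh randomness and interpolate between neighbors.
Each step then depends only on the two adjacent steps, and the Lov\'asz Local Lemma applies.

\subsection{Hardness of $(\GW+\eps)$-factor Approximation (Section~\ref{sec:hard})}
We add to a \MC{} instance an isolated heavy edge whose endpoints must trade sides.
At some moment that edge is uncut, and the value comes entirely from the original instance.

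\subsection{Perspective and Open Problem}
The whole difference between $0.83$ and $0.878$ comes from the shortcut.
Can $0.878$ be achieved against sequences of arbitrary length?
The constant $\GW$ itself may be out of reach, because other problems that call for concentrated rounding face barriers slightly below it \cite{BK20,BHPZ25}.

\section{Related Work}\label{sec:related}

\subsection{Approximability of Reconfiguration Problems}
Ito et al.\ \cite{IDH11} introduced approximate reconfiguration.
They proved $\NP$-hardness results by forcing a sequence through a good solution of the source problem, and Section~\ref{sec:hard} follows this pattern.
$\PSPACE$-hardness of approximation was established in \cite{HO24a,GKMRW}.
Optimal factors are known for set cover \cite{HO24b} and for constraint satisfaction over large alphabets \cite{GKMRW,HO26}.
The algorithm of \cite{HO25} passes through a random solution, an idea that we reuse in Lemma~\ref{lem:base}.
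We know of no earlier SDP-based algorithm for a maxmin reconfiguration problem.

\subsection{Rounding with Global Constraints}
Conditioning to reduce global correlation is due to Barak, Raghavendra, and Steurer \cite{BRS11} and to Raghavendra and Tan \cite{RT12}.
The latter combined it with Gaussian threshold rounding to approximate \textsc{Max Bisection}; see also \cite{ABG16}.
Closest to our algorithm is the $0.878$-approximation for \textsc{Simultaneous Max Cut} by Bhangale, Khot, Kopparty, Sachdeva, and Thiruvenkatachari \cite{BKKST18}.
We use their rounding function and, like them, guess the signs of high-degree vertices.
These algorithms produce a single cut.
What is new here is the shortcut lemma and the rounding of a whole path.

\section{Preliminaries}\label{sec:pre}

Graphs have no loops, and parallel edges are merged by adding their weights.
We write $w_{uv}$ for the weight of an edge, $d_v$ for the weighted degree of $v$, $[\,\cdot\,]$ for an indicator, and $\Phi$ for the standard normal distribution function.
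As is customary, we treat SDP solutions and Gaussian samples as exact.

\subsection{Triples}
We write a unit vector as $a=(\mu,\xi)$, where $\mu\in[-1,1]$ is its first coordinate.
The \emph{triple} of two unit vectors $a=(\mu,\xi)$ and $a'=(\nu,\xi')$ is $(\mu,\nu,\rho)$, where $\rho=\ip a{a'}$.
The set of triples is convex.
A triple is \emph{proper} if it equals $(\E x,\E x',\E xx')$ for some random signs $x,x'$, or equivalently if
\[
|\mu+\nu|-1\le\rho\le1-|\mu-\nu|.
\]
We give a triple the value
\[
c(\mu,\nu,\rho)=\min\Bigl\{\frac{1-\rho}2,\ 1-\frac{|\mu+\nu|}2\Bigr\}.
\]
The function $c$ is concave and nonincreasing in $\rho$.
It equals $(1-\rho)/2$ whenever $\rho\ge|\mu+\nu|-1$.

\subsection{Gaussian Threshold Rounding}
A \emph{rounding function} is a continuous map $f\colon[-1,1]\to[-1,1]$ with $f(\pm1)=\pm1$.
Given a standard Gaussian vector $g$, we round $a=(\mu,\xi)$ to a sign $z(a)$.
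If $\xi=0$, then $z(a)=\mu$. Otherwise,
\[
z(a)=1\iff \ip g{\xi/\|\xi\|}\le\Phi^{-1}\Bigl(\frac{1+f(\mu)}2\Bigr).
\]
Thus $\E z(a)=f(\mu)$.
The probability that $z(a)\ne z(a')$ depends only on the triple, and we denote it by $\Gamma_f(\mu,\nu,\rho)$.
The following theorem is our only computer-assisted ingredient.

\begin{theorem}[{\cite[Lemma~6 and its proof]{BKKST18}}]\label{thm:BKKST}
Let $f^*(x)=0.79x+0.07x^3+0.14x^7$.
Then $\Gamma_{f^*}(\mu,\nu,\rho)\ge0.878001\cdot\frac{1-\rho}2$ for every proper triple.
\end{theorem}

Our shortcuts pass through improper triples, so we need an extension.

\begin{lemma}[$*$]\label{lem:improper}
$\Gamma_{f^*}\ge0.878\,c$ on all triples.
\end{lemma}

\section{$0.83$-factor Approximation Algorithm for \MCR}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There are randomized polynomial-time algorithms that, with probability at least $\frac23$, output a reconfiguration sequence from $s$ to $t$ of length $O(n)$ and value at least
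\begin{enumerate}
\item $0.83\cdot\opt$;
\item $0.878\cdot\opt_R$, for any fixed $R\ge1$;
\item $0.878\cdot\opt$, provided that $s$ and $t$ cut every edge.
\end{enumerate}
\end{theorem}

In the second item, the output may move a vertex more than $R$ times.

\subsection{Outline of the Proof of Theorem~\ref{thm:alg}}

If $G$ has at most one edge, it is optimal to move once each vertex on which $s$ and $t$ differ.
Otherwise, fix a heaviest edge $e^*$ and scale the weights so that \emph{the edges other than $e^*$ have total weight $1$}.
The first lemma allows us to tolerate a small additive error on this scale.
The second reduces item~3 to item~2.

\begin{lemma}[$*$]\label{lem:base}
For a universal constant $\kappa>0$, a sequence from $s$ to $t$ of length $O(n)$ and value at least $\min\{\val(s),\val(t),\kappa\}$ can be found in randomized polynomial time.
\end{lemma}

\begin{lemma}[$*$]\label{lem:mono}
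If $s$ and $t$ cut every edge, then $\opt=\opt_1$.
\end{lemma}

Let $\delta\in(0,1)$ be a constant to be chosen.
A vertex is \emph{heavy} if it is an endpoint of $e^*$ or has degree above $\delta$, and \emph{light} otherwise.
Let $H$ and $L$ be the sets of heavy and light vertices.
Then $|H|\le2/\delta+2$ and $\sum_{v\in L}d_v\le2$, and the edges that meet $L$ have total weight at most $1$.
For a matrix $\Sigma$ indexed by $V$, define the seminorm
\[
\|\Sigma\|=\Bigl(\sum_{u,v\in L}d_ud_v\Sigma_{uv}^2\Bigr)^{1/2}.
\]

\begin{definition}
A \emph{state} $X$ assigns a unit vector $a_v=(\mu_v,\xi_v)$ to each vertex, with $\xi_v=0$ for $v\in H$.
Its \emph{covariance matrix} is $\Sigma_{uv}=\ip{\xi_u}{\xi_v}$, its \emph{correlation} is $\|\Sigma\|$, and its \emph{value} is
\[
\val(X)=\sum_{uv}w_{uv}\,c(\mu_u,\mu_v,\ip{a_u}{a_v}).
\]
A \emph{chain} of length $T$ is a sequence of states $X_0,\dots,X_T$ in which each step is of one of two kinds.
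\begin{itemize}
\item A \emph{flip} negates the vector of one heavy vertex and changes nothing else.
\item A \emph{slide} keeps the heavy vectors, and changes the means from $\mu$ to $\mu'$ with $\sum_{v\in L}d_v|\mu_v-\mu'_v|\le4\delta$.
The directions of the $\xi_v$ may change arbitrarily.
\end{itemize}
The value of a chain is the least value of its states, and its correlation is their largest correlation.
It is \emph{$\U$-valued} if all of its vectors lie in the set $\U$.
\end{definition}

We identify a cut $x$ with the state $a_v=(x_v,0)$, which has value $\val(x)$ and correlation $0$.
The next three lemmas say that a good short chain exists, can be found, and can be rounded.

\begin{lemma}[Shortcut]\label{lem:shortcut}
There are an integer $T$ and a finite set $\U$ of unit vectors, depending only on $\delta$, such that every instance has a $\U$-valued chain from $s$ to $t$ of length at most $T$, correlation at most $\delta$, and value at least $0.947\cdot\opt-\delta$.
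\end{lemma}

\begin{lemma}[Search]\label{lem:search}
Fix $\delta$, $T$, and a finite set $\U$ of unit vectors.
Suppose that we are given $b$ and that some $\U$-valued chain from $s$ to $t$ has length at most $T$, correlation at most $\delta$, and value at least $b$.
Then we can find in polynomial time a chain from $s$ to $t$ of length at most $T$, correlation at most $2\delta$, and value at least $b$.
All triples in its states are convex combinations of triples of vectors from $\U$.
\end{lemma}

\begin{lemma}[Rounding]\label{lem:round}
Fix a rounding function $f$ and $\eps>0$, and let $\delta$ be sufficiently small in terms of $f$ and $\eps$.
Suppose that we are given a chain from $s$ to $t$ of length $T$, correlation at most $2\delta$, and value at least $b$.
Suppose that the triples of all edges in all its states lie in a convex set on which $\Gamma_f\ge\alpha c-\beta$, where $\alpha\ge0$.
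Then in polynomial time, with probability at least $2^{-T}$, we can find a reconfiguration sequence from $s$ to $t$ of length $O(Tn)$ and value at least $\alpha b-\beta W-\eps$.
\end{lemma}

It is essential that $\delta$ in Lemma~\ref{lem:round} does not depend on $T$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We run the algorithm of Lemma~\ref{lem:base} and the algorithm below, each a sufficiently large constant number of times, and return the best sequence.
The benchmark, $\opt$ or $\opt_R$, is at most $\min\{\val(s),\val(t)\}$.
If it is at most $\kappa$, then Lemma~\ref{lem:base} attains it.
Assume that it exceeds $\kappa$.
Put $\eps=10^{-7}\kappa$, and take $\delta\le\eps$ as in Lemma~\ref{lem:round} for $f^*$.

For item~1, take $T$ and $\U$ from Lemma~\ref{lem:shortcut}.
Lemma~\ref{lem:search} and bisection on $b$ give a chain of value at least $0.947\cdot\opt-2\eps$.
By Lemmas~\ref{lem:improper} and~\ref{lem:round}, it rounds to a sequence of value at least
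\[
0.878\,(0.947\cdot\opt-2\eps)-\eps\ge0.831\cdot\opt-3\eps\ge0.83\cdot\opt.
\]

For item~2, take a sequence attaining $\opt_R$.
It has at most $R|H|$ moves of heavy vertices, each of which is a flip.
Between them, group the light moves greedily into blocks of total degree in $[\delta,2\delta]$, with at most one smaller block at the end of each run.
Each block is a slide, and all light moves together have degree at most $2R$.
This gives a $\{(\pm1,0)\}$-valued chain of length at most $2R/\delta+2R|H|+1$, correlation $0$, and value at least $\opt_R$.
Lemma~\ref{lem:search} now returns a chain of value at least $\opt_R-\eps$ whose triples are proper.
By Theorem~\ref{thm:BKKST} and Lemma~\ref{lem:round}, it rounds to value at least $0.878001\cdot\opt_R-2\eps\ge0.878\cdot\opt_R$.

Item~3 follows from item~2 and Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shortcut}}

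Choose an integer $N$ so large that
\begin{equation}\label{eq:N}
\frac5{\sqrt N}\le\frac\delta2
\qquad\text{and}\qquad
\frac\delta{11}-\frac{10}{\delta^2\sqrt N}\ge\frac2N.
\end{equation}
Write $\ip x{x'}_d=\sum_{v\in L}d_vx_vx'_v$.
Call distinct cuts $x^1,\dots,x^N$ an \emph{equidistant family} if they agree on $H$ and the numbers $\ip{x^i}{x^j}_d$ for $i\ne j$ lie in one interval of length $1/N$.

\subsubsection{The Center of an Equidistant Family}

Fix an equidistant family whose members have value at least $\opt$, and let $x$ be a uniformly random member. Put
\[
p=\E x,\qquad y=x-p,\qquad S=\E\,yy^{\top},\qquad\sigma_v=\sqrt{1-p_v^2}.
\]
Note that $|y_v|=1-x_vp_v$, and hence $\E|y_v|=\E y_v^2=\sigma_v^2$.
Write $y^j=x^j-p$.
Let $e_v=(y^1_v,\dots,y^N_v)/(\sigma_v\sqrt N)$ if $\sigma_v>0$, and let $e_v=0$ otherwise.
Then $K_{uv}=\ip{e_u}{e_v}$ satisfies $|K_{uv}|\le1$ and $S_{uv}=K_{uv}\sigma_u\sigma_v$.
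Define a random matrix $Z$ by $Z_{uv}=K_{uv}\sqrt{|y_uy_v|}$.

\begin{claim}\label{clm:cor}
$\|S\|\le5/\sqrt N$ and $\E\|Z\|^2\le10/\sqrt N$.
\end{claim}
\begin{proof}
Expanding the square gives $\|S\|^2=N^{-2}\sum_{i,j}\ip{y^i}{y^j}_d^2$.
The Gram matrix $(\ip{x^i}{x^j}_d)$ is the sum of a constant matrix, a matrix $\lambda I$ with $|\lambda|\le4$, and a matrix with entries at most $1/N$ in absolute value.
Centering multiplies it on both sides by the orthogonal projection that kills the all-one vector.
So $(\ip{y^i}{y^j}_d)$ has Frobenius norm at most $4\sqrt N+1\le5\sqrt N$, which proves the first bound.
Next, $\E Z_{uv}^2\le K_{uv}^2\sigma_u\sigma_v\le|S_{uv}|$.
By Cauchy--Schwarz, $\E\|Z\|^2\le\sum_{u,v\in L}d_ud_v|S_{uv}|\le2\|S\|$.
\end{proof}

\subsubsection{A Path from a Cut to the Center}

For $\tau\in[0,1]$, let $X(x,\tau)$ consist of the vectors
\begin{equation}\label{eq:path}
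a_v=\Bigl(\mu_v,\ \ \tau\sigma_v\,e_v,\ \ \sqrt{2\tau(1-\tau)|y_v|}\;e_v\Bigr),
\qquad \mu_v=(1-\tau)x_v+\tau p_v.
\end{equation}
These are unit vectors, because $1-\mu_v^2=\tau^2\sigma_v^2+2\tau(1-\tau)|y_v|$ and because $y_v=0$ when $\sigma_v=0$.
Heavy vertices have $\sigma_v=0$, so $X(x,\tau)$ is a state.
It equals $x$ at $\tau=0$, and it does not depend on $x$ at $\tau=1$.
Its covariance matrix is
\begin{equation}\label{eq:cov}
\Sigma=\tau^2S+2\tau(1-\tau)Z.
\end{equation}

\begin{claim}\label{clm:edge}
Let $uv$ be an edge and let $\bar c=\Pr[x_u\ne x_v]$.
There is a function $\Lambda_{uv}(x)\in[-5,5]$, identically zero if $u,v\in H$, such that $\E\Lambda_{uv}\le0.212\,\bar c$ and, for all $x$ and $\tau$,
\[
c(\mu_u,\mu_v,\ip{a_u}{a_v})\ge(1-\tau)[x_u\ne x_v]+\tau\bar c-\tau(1-\tau)\Lambda_{uv}(x).
\]
\end{claim}

\begin{proof}
We drop the subscript $uv$ from $S$, $K$, $Z$, and $\Lambda$.
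Put $\rho_0=\mu_u\mu_v+\tau^2S$, so that $\rho=\ip{a_u}{a_v}=\rho_0+2\tau(1-\tau)Z$.
From $\mu_u\mu_v=(1-\tau)x_ux_v+\tau p_up_v-\tau(1-\tau)y_uy_v$ we obtain
\begin{equation}\label{eq:rho0}
\frac{1-\rho_0}2=(1-\tau)[x_u\ne x_v]+\tau\bar c+\tau(1-\tau)\,\frac{y_uy_v+S}2.
\end{equation}
In both cases below, $|\Lambda|\le5$ follows from $|Z|\le2$, $|y_uy_v|\le4$, and $|S|\le1$.
All three of these quantities vanish if $u,v\in H$.

\medskip\noindent\textbf{(Case 1)} $S\ge0$.
Here $\rho\ge\mu_u\mu_v\ge|\mu_u+\mu_v|-1$, so $c=(1-\rho)/2$.
By \eqref{eq:rho0}, the inequality holds with $\Lambda=Z-(y_uy_v+S)/2$.
Cauchy--Schwarz gives $\E Z\le K\sqrt{\E|y_u|\,\E|y_v|}=S$, and therefore $\E\Lambda\le0$.

\medskip\noindent\textbf{(Case 2)} $S<0$.
We take $\Lambda=Z\cdot[x_u\ne x_v]-(y_uy_v+S)/2$.

The triple $(\mu_u,\mu_v,\rho_0)$ is proper.
Indeed, draw a fresh member $x'$ of the family, and let each endpoint independently copy $x'$ with probability $\tau$ and $x$ otherwise.
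Since $\rho\le\rho_0$, we get $c\ge(1-\rho_0)/2$.
This proves the inequality when $x_u=x_v$.

When $x_u\ne x_v$, it suffices to show that $\rho\ge|\mu_u+\mu_v|-1$.
By symmetry, let $x_u=1$ and $x_v=-1$.
Let $m\le m'$ be the two numbers $|y_u|=1-p_u$ and $|y_v|=1+p_v$. They lie in $(0,2)$. Then
\begin{equation}\label{eq:Z}
Z^2=\frac{S^2mm'}{\sigma_u^2\sigma_v^2}=\frac{S^2}{(2-m)(2-m')}=\frac{S^2}{(1+p_u)(1-p_v)}.
\end{equation}
Substituting $\mu_u=1-\tau|y_u|$ and $\mu_v=-1+\tau|y_v|$ gives
\[
1+\rho-|\mu_u+\mu_v|=\tau^2\bigl(m(2-m')+S\bigr)+2\tau(1-\tau)(m+Z).
\]
The triple is proper at $\tau=1$, so $|S|\le m(2-m')$.
By \eqref{eq:Z}, $Z^2\le m^2(2-m')/(2-m)\le m^2$.
Both terms on the right are thus nonnegative, as required.

It remains to bound $\E\Lambda$.
Let $P,Q,A,B$ be the probabilities that $(x_u,x_v)$ equals $(1,-1)$, $(-1,1)$, $(1,1)$, $(-1,-1)$, respectively.
Put $C=-S/4=PQ-AB>0$.
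Then $(1+p_u)(1-p_v)=4(P-C)$ and $(1-p_u)(1+p_v)=4(Q-C)$.
Since $Z\le0$, equation \eqref{eq:Z} and its mirror image yield
\[
\E\Lambda=4C-2C\Bigl(\frac P{\sqrt{P-C}}+\frac Q{\sqrt{Q-C}}\Bigr).
\]
Let $\gamma=\sqrt{PQ}\le\bar c/2$ and $\zeta=C/\gamma$, so that $0<\zeta\le\gamma\le\frac12$.
We have $(P-C)(Q-C)\le(\gamma-C)^2$.
By the AM--GM inequality, the sum in parentheses is at least
\[
\frac{2\gamma}{\sqrt{\gamma-C}}=2\sqrt{\frac\gamma{1-\zeta}}\ge2\omega,
\qquad\text{where }\omega=\sqrt{\frac\zeta{1-\zeta}}\in(0,1].
\]
Hence
\[
\E\Lambda\le4\gamma\zeta(1-\omega)\le2\bar c\cdot\frac{\omega^2(1-\omega)}{1+\omega^2}\le0.212\,\bar c.
\]
The last step is the inequality $\omega^3-0.894\,\omega^2+0.106\ge0$.
It holds because the minimum of this cubic over $\omega\ge0$ is $0.106-\frac4{27}(0.894)^3>0$.
\end{proof}

\subsubsection{Putting the Shortcuts Together}

For $\tau\in\{0,\frac1N,\dots,1\}$ and $x=x^j$, the vector \eqref{eq:path} is determined by $\tau$, $j$, and the string $(x^1_v,\dots,x^N_v)$.
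Let $\U\subset\R^{2N+1}$ be the finite set of all vectors that can arise in this way.
It depends only on $N$ and contains $(\pm1,0)$.
Call two cuts of value at least $\opt$ \emph{linked} if they are joined by a $\U$-valued chain of length at most $2N$, correlation at most $\delta$, and value at least $0.947\cdot\opt-\delta$.

\begin{claim}\label{clm:link}
Every equidistant family of cuts of value at least $\opt$ has two linked members.
\end{claim}
\begin{proof}
Let $\Lambda=\sum_{uv}w_{uv}\Lambda_{uv}$ and $\bar b=\E\,\val(x)\ge\opt$.
By Claim~\ref{clm:edge}, $|\Lambda|\le5$ and $\E\Lambda\le0.212\,\bar b$.
Markov's inequality for $\Lambda+5$ shows that $\Lambda\le\E\Lambda+\delta$ with probability at least $\delta/11$.
By Claim~\ref{clm:cor}, $\|Z\|>\delta$ with probability at most $10/(\delta^2\sqrt N)$.
So by \eqref{eq:N}, at least two members $x$ satisfy both $\Lambda\le0.212\,\bar b+\delta$ and $\|Z\|\le\delta$.

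For such an $x$ and every $\tau$, equation \eqref{eq:cov} gives $\|\Sigma\|\le\|S\|+\frac12\|Z\|\le\delta$. Moreover,
\begin{align*}
\val(X(x,\tau))&\ge(1-\tau)\val(x)+\tau\bigl(1-0.212(1-\tau)\bigr)\bar b-\delta\\
&\ge\bigl(1-0.212\,\tau(1-\tau)\bigr)\opt-\delta\ \ge\ 0.947\cdot\opt-\delta.
\end{align*}
Changing $\tau$ by $1/N$ is a slide, since $\sum_{v\in L}d_v|y_v|/N\le4/N\le4\delta$.
The paths of the two members meet at $\tau=1$, and together they form the required chain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shortcut}]
Cover $[-2,2]$ by $4N$ intervals of length $1/N$, and color each pair of cuts by an interval containing $\ip x{x'}_d$.
By the pigeonhole principle on $H$ and Ramsey's theorem, there is $M=M(\delta)$ such that any $M$ distinct cuts contain an equidistant family.
By Claim~\ref{clm:link}, no $M$ cuts of value at least $\opt$ are pairwise unlinked.

Consecutive cuts of an optimal sequence are linked by a single flip or slide.
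So $s$ and $t$ are connected in the graph of links.
Every second vertex of a shortest path between them gives a pairwise unlinked set, so this path has fewer than $2M$ vertices.
Concatenating its links proves the lemma with $T=4MN$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:search}}

We apply the conditioning method of \cite{BRS11,RT12}, treating the whole trajectory of a vertex as one label.

Guess the length of the promised chain, which we again call $T$, and the signs of the heavy vertices in each state.
There are constantly many guesses, and each determines which steps are flips.
A \emph{label} of $v$ is a trajectory $\ell_v=(a_v^0,\dots,a_v^T)\in\U^{T+1}$ from $(s_v,0)$ to $(t_v,0)$.
For heavy $v$ it must follow the guess, and for light $v$ it must not change at a flip.
Write $a_v^i=(\mu_v^i,\xi_v^i)$.
The promised chain is a labeling that satisfies
\begin{equation}\label{eq:cons}
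\begin{aligned}
&\textstyle\sum_{uv}w_{uv}\,c(\mu^i_u,\mu^i_v,\ip{a^i_u}{a^i_v})\ge b&&\text{for all }i,\\
&\textstyle\sum_{u,v\in L}d_ud_v\ip{\xi^i_u}{\xi^i_v}^2\le\delta^2&&\text{for all }i,\\
&\textstyle\sum_{v\in L}d_v|\mu^i_v-\mu^{i+1}_v|\le4\delta&&\text{for all }i<T.
\end{aligned}
\end{equation}
Every summand depends on at most two labels.

Let $q=|\U|^{T+1}$ and $r=\lceil8\ln q/\delta^2\rceil+1$.
Our SDP has a distribution on the labelings of each set of at most $r+2$ vertices, and these distributions agree on intersections.
For each event $\mathcal E$ that fixes the labels of at most $r$ vertices, we impose two conditions.
\begin{itemize}
\item The matrix with entries $\Pr[\mathcal E,\ \ell_u=\ell,\ \ell_v=\ell']$, indexed by $(u,\ell)$ and $(v,\ell')$, is positive semidefinite.
\item Each inequality of \eqref{eq:cons}, multiplied by the indicator of $\mathcal E$, holds in expectation.
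\end{itemize}
The SDP has polynomial size and is feasible for the correct guess.
Take a feasible solution for any guess.

Draw $u,v,u_1,\dots,u_r$ independently from $L$ in proportion to degree.
(If $L$ has total degree $0$, no conditioning is needed.)
The chain rule for mutual information gives
\[
\sum_{j=0}^{r-1}\E\,I(\ell_u;\ell_v\mid\ell_{u_1},\dots,\ell_{u_j})\le\ln q.
\]
So there is an event $\mathcal E$ of positive probability, which we can find by enumeration, conditioned on which $\E_{u,v}I(\ell_u;\ell_v)\le(\ln q)/r$.
Let $\pi_u$ and $\pi_{uv}$ be the conditional distributions.
By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\sum_{u,v\in L}d_ud_v\,\|\pi_{uv}-\pi_u\otimes\pi_v\|_1^2\le\frac{8\ln q}r\le\delta^2.
\end{equation}

Choose vectors $\psi_{v,\ell}$ with $\ip{\psi_{u,\ell}}{\psi_{v,\ell'}}=\pi_{uv}(\ell,\ell')$.
The sums $\sum_\ell\psi_{v,\ell}$ have all inner products equal to $1$, so they are one unit vector $\psi_0$.
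Let $\ell(i)$ be the $i$th vector of the label $\ell$.
Define $X_i$ by the vectors $\sum_\ell\psi_{v,\ell}\otimes\ell(i)$, taking $\psi_0\otimes(1,0)$ as the first coordinate axis.
These are unit vectors, and the triple of $u$ and $v$ in $X_i$ is the $\pi_{uv}$-average of the triple of $a_u^i$ and $a_v^i$.

The rules on labels ensure that $X_0=s$ and $X_T=t$, that heavy vertices follow the guess, and that flips remain flips.
The inequalities \eqref{eq:cons} hold in conditional expectation.
Thus concavity of $c$ gives $\val(X_i)\ge b$, and convexity of $|\cdot|$ shows that slides remain slides.
Finally, the covariance matrix of $X_i$ has entries
\[
\Cov_{\pi_{uv}}(\mu^i_u,\mu^i_v)+\E_{\pi_{uv}}\ip{\xi^i_u}{\xi^i_v}.
\]
The first term has seminorm at most $\delta$ by \eqref{eq:pinsker}.
So does the second, by \eqref{eq:cons} and Jensen's inequality.
Hence the correlation is at most $2\delta$.\qed

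\subsection{Proof of Lemma~\ref{lem:round}}

\begin{claim}\label{clm:cont}
For every $\eta>0$ there is $C=C(f,\eta)$ such that all unit vectors $a_j=(\mu_j,\xi_j)$, $1\le j\le4$, satisfy
\begin{align*}
\Pr[z(a_1)\ne z(a_2)]&\le\eta+C\|a_1-a_2\|^2,\\
\Cov\bigl([z(a_1)\ne z(a_2)],\,[z(a_3)\ne z(a_4)]\bigr)&\le\eta+C\sum_{j\in\{1,2\}}\sum_{k\in\{3,4\}}\ip{\xi_j}{\xi_k}^2.
\end{align*}
\end{claim}
\begin{proof}
By rotation invariance, we may assume that $\xi_j\in\R^4$.
The map $a\mapsto z(a)$ is continuous in probability.
Where $\xi\ne0$, this holds because the direction and the threshold vary continuously.
Where $\xi=0$, it holds because $f(\mu)\to\pm1$ as $\mu\to\pm1$.
So each left-hand side is a continuous function on a compact set, and it is at most $1$.
It vanishes wherever the expression multiplying $C$ vanishes, in the second line by independence.
That expression therefore has a positive lower bound on the compact set where the left-hand side is at least $\eta$.
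Take $C$ larger than the inverses of these two bounds.
\end{proof}

\paragraph{The algorithm.}
Round each state $X_i$ with its own independent Gaussian vector $g_i$, obtaining a cut $z^i$.
Then $z^0=s$ and $z^T=t$.

Consider a slide from $X_i=(\mu_v,\xi_v)_v$ to $X_{i+1}=(\mu'_v,\xi'_v)_v$, and put $\Delta=\mu'-\mu$.
For $\theta\in[0,1]$, define a state by the unit vectors
\[
a_v(\theta)=\Bigl(\mu_v+\theta\Delta_v,\ \ \sqrt{1-\theta}\,\xi_v,\ \ \sqrt\theta\,\xi'_v,\ \ \sqrt{\theta(1-\theta)}\,\Delta_v\Bigr).
\]
Let $J$ be a constant chosen below.
Round the states at $\theta=0,\frac1J,\dots,1$ with the same Gaussian vector $(g_i,g_{i+1},g'_i)$, where $g'_i$ is a fresh scalar.
This gives cuts from $z^i$ to $z^{i+1}$.
Pass from each to the next by moving the vertices on which they differ, all of which are light.

For a flip, apply the same construction from $X_i$ to itself, still using $g_i$ and $g_{i+1}$.
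Then move the heavy vertex to reach $z^{i+1}$.

\paragraph{Analysis of one step.}
Each triple at $\theta$ is the convex combination, with weights $1-\theta$ and $\theta$, of the triples at the two ends.
By concavity of $c$, every rounded cut has expected value at least $\alpha b-\beta W$.
The covariance matrix at $\theta$ is $(1-\theta)\Sigma+\theta\Sigma'+\theta(1-\theta)\Delta\Delta^\top$.
Since $\|\Delta\Delta^\top\|=\sum_{v\in L}d_v\Delta_v^2\le8\delta$, the correlation at $\theta$ is at most $4\delta$.

Let $\xi_v(\theta)$ be $a_v(\theta)$ without its first coordinate, and let $M_\theta=\sum_{v\in L}d_v\,\xi_v(\theta)\xi_v(\theta)^\top$.
The Frobenius norm of $M_\theta$ equals the correlation at $\theta$.
Hence for all $\theta$ and $\theta'$,
\begin{equation}\label{eq:cross}
\sum_{u,v\in L}d_ud_v\ip{\xi_u(\theta)}{\xi_v(\theta')}^2=\operatorname{tr}(M_\theta M_{\theta'})\le16\delta^2.
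\end{equation}

Let $D_j$ be the total degree of the vertices on which the cuts at $\frac jJ$ and $\frac{j+1}J$ differ.
We have $\|a_v(\frac jJ)-a_v(\frac{j+1}J)\|^2\le10/J$.
By the first part of Claim~\ref{clm:cont}, we can fix $J=J(f,\eps)$ so that $\E D_j\le\eps/4$ for all $j$.

Consider the variables $D_j$ and the values of the rounded cuts of this step, including $z^{i+1}$.
There are at most $2J+2$ of them.
Edges inside $H$ contribute no variance.
By the second part of Claim~\ref{clm:cont} and \eqref{eq:cross}, each variable has variance at most $4\eta+64\,C(f,\eta)\,\delta^2$, for any $\eta>0$.
Choose $\eta$, and then $\delta$, so that this is at most $\eps^2/(128(2J+2))$.
By Chebyshev's inequality, with probability at least $\frac78$, all these variables are within $\eps/4$ of their means.
Moving $v$ changes the value by at most $d_v$.
In that event, every cut visited during the step has value at least $\alpha b-\beta W-\frac34\eps$.

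\paragraph{All steps.}
The failure of step $i$ depends only on $g_i$, $g_{i+1}$, and $g'_i$.
It is therefore mutually independent of the failures of all other steps except $i-1$ and $i+1$.
Its probability is at most $\frac18=\frac12(1-\frac12)^2$.
By the Lov\'asz Local Lemma \cite[Lemma~5.1.1]{AS16} with all weights $\frac12$, no step fails with probability at least $2^{-T}$.
The sequence has at most $T(Jn+1)$ moves.\qed

\section{Hardness of $(\GW+\eps)$-factor Approximation of \MCR}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Let $\alpha\in(0,1]$.
\begin{enumerate}
\item A polynomial-time $\alpha$-factor approximation for \MCR{} on multigraphs with $\opt=\opt_2$ yields one for \MC.
\item If $\alpha>1/(2-\GW)\approx0.8917$, then a polynomial-time $\alpha$-factor approximation on unweighted simple graphs yields a factor above $\GW$ for \MC{} on such graphs.
\end{enumerate}
\end{theorem}

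\begin{proof}
Let $F$ be an unweighted instance of \MC{} with $m$ edges and maximum cut value $b^*$.

For item~1, add two new vertices joined by $m$ parallel edges.
Let $s$ and $t$ be $1$ on all of $F$.
On the new vertices, let $s$ be $(1,-1)$ and let $t$ be $(-1,1)$.
Every sequence contains a cut in which the new vertices have equal signs, and the value of this cut is its value in $F$.
Conversely, we can move $F$ to a maximum cut, move the two new vertices, and move $F$ back.
Thus $\opt=\opt_2=b^*$, and a sequence of value $\alpha\cdot\opt$ exhibits a cut of $F$ of value at least $\alpha b^*$.

For item~2, fix a small $\eta>0$ and compute a cut of $F$ of value $b\ge(\GW-\eta)b^*$ \cite{GW95,MR99}.
We try all possible values of $b^*$, and may assume that $b<b^*$.
Take $k$ disjoint copies of $F$ and a star with $2k(b^*-b)$ leaves.
Let $s$ and $t$ use the computed cut on every copy, and the two proper $2$-colorings on the star.

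Move the copies to a maximum cut one at a time.
Then move half of the leaves, the center, and the other leaves, and finally restore the copies one at a time.
This shows that $\opt\ge k(2b^*-b)-m$.
Every sequence moves the center, and just before or just after that move at most half of the star is cut.
An $\alpha$-approximate sequence therefore exhibits, in some copy, a cut of value at least
\[
\alpha(2b^*-b)-(b^*-b)-\frac mk\ \ge\ \bigl(\GW+\alpha(2-\GW)-1-\eta\bigr)b^*-\frac mk.
\]
Since $b^*\ge m/2$, this beats $\GW$ for small $\eta$ and a large constant $k$.
\end{proof}

\appendix

\section{Tight $1-\Theta(\sqrt\eps)$ Bound for Almost Perfect Sequences}\label{app:sqrt}

\begin{theorem}\label{thm:sqrt}
For every fixed $\eps\in(0,1)$, if $\opt\ge(1-\eps)W$, then a sequence of value at least $(1-4\sqrt\eps)W$ can be found in randomized polynomial time.
Under the Small Set Expansion Hypothesis, there is $c_0>0$ such that, for all small $\eps>0$, it is $\NP$-hard to distinguish $\opt\ge(1-3\eps)W$ from $\opt\le(1-c_0\sqrt\eps)W$.
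\end{theorem}

We use P\'olya's inequality here and in Appendix~\ref{app:omit}:
\begin{equation}\label{eq:polya}
e^{-2h^2/\pi}\le1-(2\Phi(h)-1)^2\qquad(h\in\R).
\end{equation}
It holds because a centered square has no more Gaussian measure than the centered disk of the same area.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
\emph{Algorithm.}
We round with $f(\mu)=\mu$.
A square-root bound for this rounding is due to \cite{RT12}; we derive an explicit one.
Let $a=(\mu,\xi)$ and $a'=(\nu,\xi')$ with $0<\|\xi\|\le\|\xi'\|$.
Let $\varphi$ be the angle between $\xi$ and $\xi'$, and let $h$ be the threshold of $a$.
Consider the sign obtained from the direction of $\xi'$ and the threshold $h$.
It differs from $z(a')$ with probability $|\mu-\nu|/2$.
By \eqref{eq:polya}, it differs from $z(a)$ with probability
\[
\frac1\pi\int_0^\varphi e^{-h^2/(1+\cos\theta)}\,d\theta\le\frac\varphi\pi e^{-h^2/2}\le\frac\varphi\pi\|\xi\|\le\frac{\|\xi-\xi'\|}2.
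\]
So $\Pr[z(a)\ne z(a')]\le\|a-a'\|/\sqrt2=\sqrt{1-\rho}$, and by continuity this also holds for $\xi=0$.
Replacing $a'$ by $-a'$ shows that on proper triples
\begin{equation}\label{eq:sqrt}
1-\Gamma_f\le\sqrt{2(1-c)}\le\sqrt\eps+\frac{1-c}{2\sqrt\eps}.
\end{equation}

Delete the edges that $s$ or $t$ leaves uncut.
The remaining graph has weight $W_1\ge(1-2\eps)W$, and by Lemma~\ref{lem:mono} it has $\opt_1\ge W_1-\eps W$.
Run the algorithm for item~2 of Theorem~\ref{thm:alg} on it with $b=W_1-\eps W$, using this $f$, the affine bound \eqref{eq:sqrt}, and error parameter $\sqrt\eps/2$ in Lemma~\ref{lem:round}.
The output has value at least
\[
W_1-\sqrt\eps\,W_1-\tfrac12\sqrt\eps\,W-\tfrac12\sqrt\eps\,W\ge(1-4\sqrt\eps)W.
\]

\emph{Hardness.}
We use \cite[Theorem~3.5]{RST12}, in the form applied to layout problems in \cite[Conjecture~2.19 and Remark~2.20]{APW12}.
Under the hypothesis, there is $c_1>0$ such that, for every $q$ and all small $\eps$, the following two cases are $\NP$-hard to distinguish for a regular graph.
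\begin{itemize}
\item The vertices split into $q$ equal parts, each of edge expansion at most $2\eps$.
\item Every set with between $\frac1{10}$ and $\frac12$ of the vertices has edge expansion at least $c_1\sqrt\eps$.
\end{itemize}
Take $q=\lceil1/\eps\rceil$ and subdivide every edge once.
Let $s$ separate the old vertices from the new ones, and let $t=-s$.

In the first case, move the parts one after another, each together with its adjacent new vertices that have not yet moved.
An uncut edge then comes from an old edge that joins two parts or lies inside the current part.
So $\opt\ge(1-3\eps)W$.

In the second case, every sequence has a moment when half of the old vertices, rounded down, differ from $s$.
At least a $\frac23c_1\sqrt\eps$-fraction of the old edges leave this set, and one half of each such edge is uncut.
So $\opt\le(1-\frac13c_1\sqrt\eps)W$.
\end{proof}

\section{Omitted Proofs}\label{app:omit}

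\begin{proof}[Proof of Lemma~\ref{lem:improper}]
Write $f=f^*$, $\Gamma=\Gamma_f$, and $\alpha=0.878$.
Proper triples are covered by Theorem~\ref{thm:BKKST}.
If $\rho<|\mu+\nu|-1$, raise $\rho$ to $|\mu+\nu|-1$.
This makes the triple proper and leaves $c$ unchanged, and by Slepian's inequality it does not increase $\Gamma$.

Now let $\rho>1-|\mu-\nu|$.
Then $\mu\ne\nu$ and $|\mu|,|\nu|<1$.
By symmetry we may assume that $\mu\ge|\nu|$.
We must show that $2\Gamma\ge\alpha(1-\rho)$. Put
\[
\sigma=\sqrt{(1-\mu^2)(1-\nu^2)},\quad
r=\frac{\rho-\mu\nu}\sigma,\quad
r_0=\frac{(1-\mu)(1+\nu)}\sigma,\quad
q=\frac{\mu-\nu}{1-\mu\nu}.
\]
Then $r>r_0>0$ is the correlation of the two Gaussians.
If $\tanh\lambda=q$, then $r_0=e^{-\lambda}$ and $\sinh\lambda=(\mu-\nu)/\sigma$. Put also
\[
k=\frac{f(\mu)-f(\nu)}{\mu-\nu}\ge0.79,\qquad
E=(\mu-\nu)\Bigl(1-\frac k\alpha\Bigr),\qquad
r_1=r_0+\frac E\sigma.
\]
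Since $1-\rho=\mu-\nu-\sigma(r-r_0)$, we have
\begin{equation}\label{eq:goal}
\alpha(1-\rho)=f(\mu)-f(\nu)+\alpha\sigma(r_1-r).
\end{equation}
The marginals alone give $2\Gamma\ge f(\mu)-f(\nu)$.
We may thus assume that $r<r_1$, and hence that $E>0$ and $k<\alpha$.
Let $\Psi$ be the covariance of the two rounded signs, so that $2\Gamma=1-f(\mu)f(\nu)-\Psi$.

\medskip\noindent\textbf{(Case 1)} $q\le0.52$ or $\nu\ge0$.
We first check that
\begin{equation}\label{eq:case1}
q(1-k)\le0.1389\,k\le k(1/\alpha-1).
\end{equation}
If $q\le0.52$, this follows from $k\ge0.79$.
Otherwise $\nu\ge0$, so $\mu\ge q>0.52$ and, by convexity, $k\ge f(\mu)/\mu>0.81$.
The concave function $x-f(x)$ on $[0,1]$ has its maximum between $0.69$ and $0.7$, and that maximum is below $0.112$.
Thus $q(1-k)\le\mu-f(\mu)<0.112<0.1389\,k$.

Inequality \eqref{eq:case1} gives $1-k/\alpha\le(1-k)(1-q)$. Therefore
\[
r_1=r_0\Bigl(1+\frac{(1-k/\alpha)\,q}{1-q}\Bigr)\le r_0\bigl(1+(1-k)q\bigr).
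\]
Define $\sigma'$, $r_0'$, and $\lambda'$ as above, with $f(\mu),f(\nu)$ in place of $\mu,\nu$.
Since $|f(x)|\le|x|$, we have $\sigma'\ge\sigma$ and $\sinh\lambda'\le k\sinh\lambda$.
Convexity of $\sinh$ on $[0,\infty)$ gives $\lambda-\lambda'\ge(1-k)\tanh\lambda$, so $r_0'=r_0e^{\lambda-\lambda'}\ge r_1$.
Expanding the two signs in Hermite polynomials gives $\Psi\le r\sigma'$. Hence
\[
2\Gamma\ge f(\mu)-f(\nu)+\sigma'(r_0'-r),
\]
which is at least the right-hand side of \eqref{eq:goal}.

\medskip\noindent\textbf{(Case 2)} $q>0.52$ and $\nu<0$.
Here $r_0=\sqrt{(1-q)/(1+q)}<0.562$.
We have $E=\chi(\mu)+\chi(|\nu|)$ for $\chi(x)=x-f(x)/\alpha$.
The function $\chi$ is concave on $[0,1]$.
Its maximum lies between $0.54$ and $0.55$ and is below $0.04$, while $\chi(0.82)<0$ and $\chi(0.9)<-0.04$.
Since $E>0$, it follows that $\mu<0.9$.
Using $\sigma\ge1-\mu^2$, we get $E/\sigma\le0.08/0.3276$ if $\mu\le0.82$, and $E/\sigma\le0.04/0.19$ otherwise.
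In both cases $r<r_1<0.81$, and so $\arcsin r\le1.166\,r$.

Next we show that
\begin{equation}\label{eq:poly}
(1-f(x)^2)^{3/2}\le1.18\,(1-x^2)\qquad(0\le x\le0.9).
\end{equation}
On $[0,0.73]$, $[0.73,0.83]$, and $[0.83,0.9]$ we have $f(x)\ge\ell x$ with $\ell=0.79$, $0.848$, and $0.8839$, respectively.
The function $(1-\ell^2x^2)^{3/2}-1.18(1-x^2)$ is convex in $x^2$ and negative at $0$.
It is also negative at the respective right endpoint, as $0.546<0.551$, $0.359<0.367$, and $0.223<0.224$.
This proves \eqref{eq:poly}.

Let $h>0>h'$ be the two thresholds.
By \eqref{eq:polya} and \eqref{eq:poly}, $e^{-(h^2+h'^2)/2}\le1.18\,\sigma$.
The derivative of a bivariate normal distribution function in the correlation is its density, so
\[
\Psi=\frac2\pi\int_0^r\exp\Bigl(-\frac{h^2+h'^2-2xhh'}{2(1-x^2)}\Bigr)\frac{dx}{\sqrt{1-x^2}}
\le\frac2\pi\cdot1.18\,\sigma\cdot1.166\,r\le\alpha\sigma r.
\]
Theorem~\ref{thm:BKKST} for the proper triple $(\mu,\nu,\mu\nu)$ gives $1-f(\mu)f(\nu)\ge\alpha(1-\mu\nu)$.
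Thus $2\Gamma\ge\alpha(1-\mu\nu-\sigma r)=\alpha(1-\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
At a cut $x$, the gains of the $n$ possible moves sum to $2W-4\val(x)$.
While $\val(x)<W/3$, some move therefore gains at least $2W/(3n)$.
After at most $n$ improving moves from each end, we may assume that $\val(s),\val(t)\ge W/3\ge\frac13$.
Let $\delta_0$ be a small universal constant, and put $h=2/\delta_0+2$ and $\kappa=1/(2h^2)\le\frac1{24}$.

Suppose first that two edges have weight at least $\kappa$.
The cuts that cut at least one of them form a connected set.
If the edges share a vertex, the allowed patterns on their three endpoints form a $6$-cycle.
If they are disjoint, either can be kept cut while the other changes.
Every cut is within one move of this set, and the lemma follows.

Otherwise all edges except $e^*$ have weight below $\kappa$.
Let $H_0$ consist of the endpoints of $e^*$ and the vertices of degree above $\delta_0$, so that $|H_0|\le h$.
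Choose uniformly random signs outside $H_0$.
First move the vertices outside $H_0$ from $s$ to these signs, then move $H_0$ from $s$ to $t$ in a fixed order, and finally move the other vertices to $t$.

The edges cut by $s$ whose endpoints do not move in the first phase have expected weight at least $\frac1{12}$.
The same holds for $t$ and the third phase.
Each of the at most $h+1$ cuts of the second phase has expected value at least $(1-h^2\kappa)/2=\frac14$.
Changing the random sign of $v$ changes each of these quantities by at most $d_v$, and $\sum_{v\notin H_0}d_v^2\le2\delta_0$.
By McDiarmid's inequality, all of them are at least $\frac1{24}$, except with probability at most $(h+3)e^{-1/(576\delta_0)}$.
This is below $\frac12$ for small $\delta_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
We use the uncrossing argument of Bienstock and Seymour \cite{BS91}.
Represent a cut by the set $F$ on which it differs from $s$.
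Its value is $W-\partial(F)$, where $\partial(F)$ is the weight of the edges leaving $F$.
The function $\partial$ is submodular, and the set $D$ representing $t$ has $\partial(D)=0$.
Hence $\partial(F\cap D)\le\partial(F)$ for all $F$.
An optimal sequence thus gives subsets $\emptyset=F_0,F_1,\dots,F_m=D$ of $D$ with
\[
\partial(F_i)\le W-\opt\quad\text{and}\quad|F_i\setminus F_{i-1}|\le1\qquad\text{for all }i.
\]
Among all such sequences of this length, choose one that minimizes $\sum_i\partial(F_i)$ and, subject to that, $\sum_i|F_i|$.

Suppose that $F_{i-1}\not\subseteq F_i$, which forces $1<i<m$.
The condition on differences survives if we replace $F_i$ by $F_{i-1}\cup F_i$, and also if we replace $F_{i-1}$ by $F_{i-1}\cap F_i$.
By minimality, $\partial(F_{i-1}\cup F_i)\ge\partial(F_i)$ and $\partial(F_{i-1}\cap F_i)>\partial(F_{i-1})$.
This contradicts submodularity.
So the sets increase, and each vertex moves at most once.
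\end{proof}

\begin{thebibliography}{BKKST18}\small
\bibitem[ABG16]{ABG16} P. Austrin, S. Benabbas, and K. Georgiou. Better balance by being biased: A 0.8776-approximation for Max Bisection. \emph{ACM Trans. Algorithms}, 2016.
\bibitem[APW12]{APW12} P. Austrin, T. Pitassi, and Y. Wu. Inapproximability of treewidth, one-shot pebbling, and related layout problems. \emph{APPROX}, 2012. arXiv:1109.4910.
\bibitem[AS16]{AS16} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.
\bibitem[BHPZ25]{BHPZ25} J. Brakensiek, N. Huang, A. Potechin, and U. Zwick. MAX BISECTION might be harder to approximate than MAX CUT. arXiv:2512.04951, 2025.
\bibitem[BK20]{BK20} A. Bhangale and S. Khot. Simultaneous Max-Cut is harder to approximate than Max-Cut. \emph{CCC}, 2020.
\bibitem[BKKST18]{BKKST18} A. Bhangale, S. Khot, S. Kopparty, S. Sachdeva, and D. Thiruvenkatachari. Near-optimal approximation algorithm for simultaneous Max-Cut. \emph{SODA}, 2018. arXiv:1801.04497.
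\bibitem[BRS11]{BRS11} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. \emph{FOCS}, 2011.
\bibitem[BS91]{BS91} D. Bienstock and P. Seymour. Monotonicity in graph searching. \emph{J. Algorithms}, 1991.
\bibitem[GKMRW25]{GKMRW} V. Guruswami, Karthik C. S., P. Manurangsi, X. Ren, and K. Wu. On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results. arXiv:2312.17140.
\bibitem[GW95]{GW95} M. X. Goemans and D. P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM}, 1995.
\bibitem[HO24a]{HO24a} S. Hirahara and N. Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. \emph{STOC}, 2024.
\bibitem[HO24b]{HO24b} S. Hirahara and N. Ohsaka. Optimal PSPACE-hardness of approximating set cover reconfiguration. \emph{ICALP}, 2024.
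\bibitem[HO25]{HO25} S. Hirahara and N. Ohsaka. Asymptotically optimal inapproximability of Maxmin $k$-Cut Reconfiguration. \emph{ICALP}, 2025. arXiv:2410.03416.
\bibitem[HO26]{HO26} S. Hirahara and N. Ohsaka. Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration. arXiv:2607.28099, 2026.
\bibitem[IDH+11]{IDH11} T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara, and Y. Uno. On the complexity of reconfiguration problems. \emph{Theoret. Comput. Sci.}, 2011.
\bibitem[KKMO07]{KKMO07} S. Khot, G. Kindler, E. Mossel, and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.}, 2007.
\bibitem[MOO10]{MOO10} E. Mossel, R. O'Donnell, and K. Oleszkiewicz. Noise stability of functions with low influences: Invariance and optimality. \emph{Ann. of Math.}, 2010.
\bibitem[MR99]{MR99} S. Mahajan and H. Ramesh. Derandomizing approximation algorithms based on semidefinite programming. \emph{SIAM J. Comput.}, 1999.
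\bibitem[Ope26]{OAI26} OpenAI. A direct proof of optimal Max-Cut hardness. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem[RST12]{RST12} P. Raghavendra, D. Steurer, and M. Tulsiani. Reductions between expansion problems. \emph{CCC}, 2012. arXiv:1011.2586.
\bibitem[RT12]{RT12} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012. arXiv:1110.1064.
\end{thebibliography}

\end{document}
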